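\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[LD for symmetrised empirical measures: a short proof]{A short proof of the large deviation principle for symmetrised empirical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trashorras's Large Deviation Principle for the measures
$\frac1n\sum_{i=1}^n\delta_{(X^n_i,X^n_{\sigma_n(i)})}$, where $\sigma_n$ is a uniform permutation and $(X^n_i)$ is a
random array in a Polish space. One elementary inequality reduces the result, in its full generality, to the classical
Sanov theorem. The inequality gives the lower bound and, with its two arguments exchanged, the upper bound.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $(\zeta_n)_{n\ge1}$ be random variables in a Polish space $\mathcal Y$, and let $I:\mathcal Y\to[0,\infty]$ have
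compact level sets $\{I\le\alpha\}$, $\alpha<\infty$. Recall that $(\zeta_n)$ satisfies a Large Deviation Principle (LDP)
with good rate function $I$ when
$$
\liminf_{n\to\infty}\frac1n\log\mathbb P(\zeta_n\in O)\ge-\inf_O I
\quad\text{and}\quad
\limsup_{n\to\infty}\frac1n\log\mathbb P(\zeta_n\in F)\le-\inf_F I
$$
for all open $O$ and closed $F$. Our reference for the general theory is \cite{dz}. The set $M^1(\mathcal Y)$ of Borel
probability measures on $\mathcal Y$ always carries the weak topology, for which it is again Polish.

\medskip

The setting is that of Trashorras \cite{t}. For each $n\ge1$, let $X^n=(X^n_1,\dots,X^n_n)$ be a random vector with
entries in a Polish space $(\Sigma,d)$. Let $\sigma_n$ be uniform on the symmetric group $\mathfrak S_n$ and independent
of $X^n$. The symmetrised empirical measure is
$$
\mathcal L^n=\frac1n\sum_{i=1}^n\delta_{(X^n_i,X^n_{\sigma_n(i)})}\in M^1(\Sigma^2).
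$$

The LDP for $(\mathcal L^n)$ was obtained in \cite{t}, where it is applied to the symmetrised bridges that arise in the
study of Boson systems \cite{ak}. That proof treats deterministic arrays first. It uses a Sanov theorem for triangular
arrays, an approximation lemma for measures with prescribed marginals, and two couplings, one for each bound. A theorem
on mixtures of large deviation systems then covers random arrays. Trashorras and Wintenberger \cite{tw} follow the same
scheme for bootstrapped empirical measures.

The case $\Sigma=[0,1]$, $X^n_i=i/n$ has since become a basic tool in the theory of permutons, see the survey \cite{bfw}.
It was proved again by Mukherjee \cite{m}, through a discretisation of the square, and by Kenyon, Kr\'al', Radin and
Winkler \cite{kkrw}. Borga, Das, Mukherjee and Winkler \cite{bdmw} recover it from an LDP for the ranks of an i.i.d.\
planar sample. A related result of Hiai and Petz \cite{hp} expresses the mutual information of bounded real random
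variables with finite differential entropies as a decay rate for proportions of permutations.

\medskip

We prove Theorems 1 and 2 of \cite{t}, under their original hypotheses and with their original numbers. Write
$\nu_1,\nu_2$ for the marginals of $\nu\in M^1(\Sigma^2)$. The relative entropy $H(\nu|\rho)$ equals
$\int\log\frac{d\nu}{d\rho}\,d\nu$ if $\nu\ll\rho$, and $+\infty$ if not. The first statement concerns deterministic
arrays.

\begin{theorem}\label{th1}
Let $x^n_i\in\Sigma$, $1\le i\le n$, be points, not necessarily distinct, such that
$\mu^n=\frac1n\sum_{i=1}^n\delta_{x^n_i}$ converges weakly to $\mu\in M^1(\Sigma)$. Then the measures
$V^n=\frac1n\sum_{i=1}^n\delta_{(x^n_i,x^n_{\sigma_n(i)})}$ satisfy an LDP in $M^1(\Sigma^2)$ with good rate function
$$
\mathcal I(\nu)=\begin{cases}H(\nu|\mu\otimes\mu)&\text{if }\nu_1=\nu_2=\mu,\\ +\infty&\text{otherwise.}\end{cases}
$$
\end{theorem}

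\noindent The second is the general result.

\begin{theorem}\label{th2}
If the measures $\mathcal L^n_1=\frac1n\sum_{i=1}^n\delta_{X^n_i}$ satisfy an LDP in $M^1(\Sigma)$ with good rate
function $\mathcal S$, then the measures $\mathcal L^n$ satisfy an LDP in $M^1(\Sigma^2)$ with good rate function
$$
\mathcal J(\nu)=\begin{cases}\mathcal S(\nu_1)+H(\nu|\nu_1\otimes\nu_1)&\text{if }\nu_1=\nu_2,\\
+\infty&\text{otherwise.}\end{cases}
$$
\end{theorem}

The idea is to pair two lists of $n$ points at random and ask for the probability that the empirical measure of the pairs
falls in a ball around $\nu$. Up to a factor $3$ in the radius, this probability is the same for all lists whose empirical
measures are near $\nu_1$ and $\nu_2$. We may therefore compute it with two independent i.i.d.\ lists, of laws $\nu_1$ and
$\nu_2$. For such lists the permutation has no effect in law, and Sanov's theorem gives the answer.

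\medskip

\noindent{\bf Remarks}\\
1) Sanov's theorem does not give these results by direct conditioning. It is true that $V^n$ is distributed as the
empirical measure of an i.i.d.\ sample from $\mu^n\otimes\mu^n$, conditioned to have both marginals equal to $\mu^n$. But
for distinct points this event has probability $(n!/n^n)^2=e^{-2n+o(n)}$. Lemma \ref{exchange} below lets us work instead
with an event whose probability tends to one.\\
2) Comparing with i.i.d.\ pairs through optimal matchings, by means of Birkhoff's theorem, is an idea of \cite{t}, and our
lower bound is a compressed form of the one given there. The closest precedent for a two-sided comparison is the proof of
\cite[Theorem 1.6]{hp}. There real vectors are sorted in order to factor a Lebesgue volume into marginal volumes and a
proportion of permutations. What we add is the symmetric pointwise inequality of Lemma \ref{exchange}, and its integration
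against the array in one argument and an i.i.d.\ sample from $\nu_1\otimes\nu_2$ in the other.\\
3) This removes from \cite{t} the triangular Sanov theorem, the approximation lemma, both couplings with the identification
of their laws, and the mixture theorem. No discretisation, Stirling estimate or order structure on $\Sigma$ takes their
place. The application to bridges in \cite{t} is derived from Theorem \ref{th2}, and we do not revisit it.

\medskip

Section 2 proves Theorem \ref{th2} directly. Section 3 obtains Theorem \ref{th1} as a special case.

\section{Proof of Theorem \ref{th2}}

For $x,y\in\Sigma^n$ and $\sigma\in\mathfrak S_n$ we write
$$
[x]=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad [x,y]=\frac1n\sum_{i=1}^n\delta_{(x_i,y_i)},\qquad
y\sigma=(y_{\sigma(1)},\dots,y_{\sigma(n)}).
$$
Thus $\mathcal L^n=[X^n,X^n\sigma_n]$, and both of its marginals equal $[X^n]$.

\subsection{Classical facts}

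Replacing $d$ by $\min(d,1)$, we assume that $d$ is bounded. We give $\Sigma^2$ the metric $d(u,u')+d(v,v')$. On both
$M^1(\Sigma)$ and $M^1(\Sigma^2)$, let $\beta$ be the Wasserstein distance, that is, the infimum of the mean distance over
all couplings. It metrises the weak topology \cite[Theorems 11.3.3 and 11.8.2]{d}. A coupling of
$\rho,\nu\in M^1(\Sigma^2)$ projects to couplings of their marginals, so
\begin{equation}\label{proj}
\beta(\rho_1,\nu_1)+\beta(\rho_2,\nu_2)\le\beta(\rho,\nu).
\end{equation}
Besides Prokhorov's theorem, we use three textbook facts.

\medskip

\noindent{\bf (F1)} {\it For $x,x'\in\Sigma^n$, repetitions allowed,}
$$
\beta([x],[x'])=\min_{\pi\in\mathfrak S_n}\frac1n\sum_{i=1}^n d(x_i,x'_{\pi(i)}).
$$
Indeed, the couplings of $[x]$ and $[x']$ are the measures $\frac1n\sum_{i,j}\alpha_{ij}\delta_{(x_i,x'_j)}$ with
$(\alpha_{ij})$ doubly stochastic (share the mass equally among repeated points). By Birkhoff's theorem such a matrix is a
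convex combination of permutation matrices.

\medskip

\noindent{\bf (F2)} {\it The empirical measures of an i.i.d.\ sequence of law $\rho$ on a Polish space converge weakly to
$\rho$ almost surely, and satisfy an LDP with good rate function $H(\cdot|\rho)$.} These are the law of large numbers
\cite[Theorem 11.4.1]{d} and Sanov's theorem \cite[Theorem 6.2.10]{dz}.

\medskip

\noindent{\bf (F3)} {\it Let $\mathcal Y$ be a Polish space with a compatible metric $D$, and let
$I:\mathcal Y\to[0,\infty]$. A sequence $(\zeta_n)$ satisfies an LDP with good rate function $I$ if and only if it is
exponentially tight and, for every $y\in\mathcal Y$, the probabilities $u_n(r)=\mathbb P(D(\zeta_n,y)<r)$ satisfy}
\begin{equation}\label{local}
\lim_{r\downarrow0}\liminf_{n\to\infty}\frac1n\log u_n(r)
=\lim_{r\downarrow0}\limsup_{n\to\infty}\frac1n\log u_n(r)=-I(y).
\end{equation}
Exponential tightness means that for each $\alpha<\infty$ some compact $K$ has
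$\limsup_n\frac1n\log\mathbb P(\zeta_n\notin K)<-\alpha$. The conditions are sufficient by
\cite[Theorem 4.1.11 and Lemma 1.2.18]{dz}. They are necessary by \cite[Theorem 4.1.18]{dz} and \cite[Lemma 2.6]{ls}; the
latter is also \cite[Exercise 4.1.10]{dz}. When \eqref{local} holds we say that $u_n(r)$ {\it has rate} $I(y)$.

\subsection{An exchange inequality}

Fix $n\ge1$ and $\nu\in M^1(\Sigma^2)$. For $r>0$ and a pair of lists $a=(x,y)\in\Sigma^n\times\Sigma^n$, define the Borel
functions
$$
p_r(a)=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\mathbf 1\big\{\beta([x,y\sigma],\nu)<r\big\},\qquad
g_r(a)=\mathbf 1\big\{\beta([x],\nu_1)+\beta([y],\nu_2)<r\big\}.
$$

\begin{lemma}\label{exchange}
For all $a,b\in\Sigma^n\times\Sigma^n$ and $r>0$,
$$
p_r(a)\,g_r(b)\le g_r(a)\,p_{3r}(b).
$$
\end{lemma}

\begin{proof}
Write $a=(x,y)$ and $b=(x',y')$, and assume that the left side is not zero. Then $g_r(b)=1$. Also $g_r(a)=1$ by
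\eqref{proj}, because $[x,y\sigma]$ has marginals $[x]$ and $[y]$. The triangle inequality gives
$$
\beta([x],[x'])+\beta([y],[y'])<2r.
$$
Reordering $x'$ and $y'$ separately does not change $p_{3r}(b)$, since
$[x'\pi,y'\tau\sigma]=[x',y'\tau\sigma\pi^{-1}]$ and $\sigma\mapsto\tau\sigma\pi^{-1}$ is a bijection of $\mathfrak S_n$.
By (F1) we may therefore assume that
$$
\frac1n\sum_{i=1}^n d(x_i,x'_i)+\frac1n\sum_{i=1}^n d(y_i,y'_i)<2r.
$$
For every $\sigma\in\mathfrak S_n$, coupling the atoms with the same index now yields
$$
\beta([x,y\sigma],[x',y'\sigma])\le\frac1n\sum_{i=1}^n\Big(d(x_i,x'_i)+d(y_{\sigma(i)},y'_{\sigma(i)})\Big)<2r.
$$
Hence every $\sigma$ counted in $p_r(a)$ is counted in $p_{3r}(b)$.
\end{proof}

\subsection{Proof of the LD bounds}

We check the conditions of (F3) for $(\mathcal L^n)$ and $\mathcal J$.

\begin{lemma}\label{tight}
Under the hypothesis of Theorem \ref{th2}, $(\mathcal L^n)$ is exponentially tight.
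\end{lemma}

\begin{proof}
For compact $K\subset M^1(\Sigma)$, consider the closed set $\widetilde K=\{\rho\in M^1(\Sigma^2):\rho_1,\rho_2\in K\}$.
By Prokhorov's theorem $K$ is tight. Since $\rho((C\times C)^c)\le\rho_1(C^c)+\rho_2(C^c)$ for compact $C\subset\Sigma$,
the set $\widetilde K$ is tight too, hence compact. Finally
$\mathbb P(\mathcal L^n\notin\widetilde K)=\mathbb P(\mathcal L^n_1\notin K)$, and $(\mathcal L^n_1)$ is exponentially
tight by (F3).
\end{proof}

It remains to fix $\nu\in M^1(\Sigma^2)$ and show that
$$
\ell_n(r)=\mathbb P\big(\beta(\mathcal L^n,\nu)<r\big)
$$
has rate $\mathcal J(\nu)$. As $\mathcal L^n$ has equal marginals, \eqref{proj} gives
$\beta(\mathcal L^n,\nu)\ge\beta(\nu_1,\nu_2)$. So if $\nu_1\ne\nu_2$, then $\ell_n(r)=0$ for all $n$ once $r$ is small,
and the rate is $+\infty$ as required.

Suppose now that $\nu_1=\nu_2=\mu$. Put $A=(X^n,X^n)$. Let $B=(Y^n,Z^n)$ be a pair of lists, independent of $A$, whose
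$2n$ entries are i.i.d.\ with law $\mu$. Then
\begin{align*}
\mathbb E\,p_r(A)&=\ell_n(r),\\
s_n(r):=\mathbb E\,g_r(A)&=\mathbb P\big(\beta(\mathcal L^n_1,\mu)<r/2\big),\\
w_n(r):=\mathbb E\,p_r(B)&=\mathbb P\big(\beta([Y^n,Z^n],\nu)<r\big),\\
c_n(r):=\mathbb E\,g_r(B)&=\mathbb P\big(\beta([Y^n],\mu)+\beta([Z^n],\mu)<r\big).
\end{align*}
The first line holds because $\sigma_n$ is uniform and independent of $X^n$. The third holds because $(Y^n,Z^n\sigma)$ has
the law of $(Y^n,Z^n)$ for each fixed $\sigma$.

By the hypothesis and (F3), $s_n(r)$ has rate $\mathcal S(\mu)$. By Sanov's theorem and (F3), $w_n(r)$ has rate
$H(\nu|\mu\otimes\mu)$. By the law of large numbers, $c_n(r)\to1$ for each $r>0$. All logarithms below lie in
$[-\infty,0]$, so infinite rates need no separate treatment.

\subsubsection{Proof of the lower bound}

Apply Lemma \ref{exchange} with $(a,b)=(B,A)$ and take expectations. By independence,
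$$
w_n(r)\,s_n(r)\le c_n(r)\,\ell_n(3r)\le\ell_n(3r).
$$
Therefore
$$
\lim_{r\downarrow0}\liminf_{n\to\infty}\frac1n\log\ell_n(r)\ge-\mathcal S(\mu)-H(\nu|\mu\otimes\mu)=-\mathcal J(\nu).
$$

\subsubsection{Proof of the upper bound}

Apply Lemma \ref{exchange} with $(a,b)=(A,B)$ and take expectations. This time
$$
\ell_n(r)\,c_n(r)\le s_n(r)\,w_n(3r).
$$
Since $c_n(r)\to1$,
$$
\lim_{r\downarrow0}\limsup_{n\to\infty}\frac1n\log\ell_n(r)\le-\mathcal S(\mu)-H(\nu|\mu\otimes\mu)=-\mathcal J(\nu).
$$
Thus $\ell_n(r)$ has rate $\mathcal J(\nu)$ for every $\nu$. Together with Lemma \ref{tight} and (F3), this proves the LDP
and shows that $\mathcal J$ is a good rate function. \hfill$\Box$

\section{Proof of Theorem \ref{th1}}

Take $X^n_i=x^n_i$, so that $\mathcal L^n=V^n$ and $\mathcal L^n_1=\mu^n$. The deterministic sequence $(\mu^n)$ is
eventually inside any open set containing $\mu$, and eventually outside any closed set not containing $\mu$. It therefore
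satisfies an LDP with the good rate function $\mathcal S$ equal to $0$ at $\mu$ and to $+\infty$ elsewhere. Theorem
\ref{th2} applies, and for this $\mathcal S$ we have $\mathcal J=\mathcal I$. \hfill$\Box$

\end{document}
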